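# QUANTUM ELLIPTIC ALGEBRAS AND EQUIVARIANT ELLIPTIC COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

Table of contents:

**1.** Quantum elliptic algebras.

**2.** Elliptic cohomology of the Steinberg variety and Hecke modules.

**3.** Hecke modules attached to stable bundles.

**4.** Iterated residues and surjectivity.

**5.** Duality and torsion points.

The rational, trigonometric and elliptic solutions of the Yang–Baxter equation give three families of quantum algebras. Ginzburg, Kapranov and Vasserot [GKV1] proposed to recover them from Steinberg varieties, using ordinary cohomology, K-theory and elliptic cohomology respectively. For the first two families this is well understood, see [GV], [V], and [FH] for recent progress.

For the third family, Theorem 5.13 of [GKV1] treats the classical limit. Let $V$ be a stable bundle of rank $n$ and degree $c$ on an elliptic curve $E$, and let $U\subset E$ be an affine open set. That theorem maps the enveloping algebra of $\Gamma(U,\mathcal End\,V)$ onto the sections, over the symmetric power $U^{(d)}$, of a twisted form of the $U(d)$-equivariant elliptic cohomology of the Steinberg variety.

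We prove the quantum version of this theorem for all coprime $n,c$, and find exactly when it holds. The enveloping algebra is replaced by the graded algebra $\mathbf B=\bigoplus\mathbf B_m$ defined by the RLL relations for Belavin's $R$-matrix with parameter $\hbar\in E\setminus\{0\}$. The group $U(d)$ is replaced by $U(d)\times S^1$. We construct a twisted form $\mathcal S_d$ of the resulting convolution sheaf, and multiplicative maps
$$\rho_{m,d}:\mathbf B_m\to\Gamma(U^{(d)},\mathcal S_d(m)),$$
where $(m)$ denotes a twist by a line bundle. Let $e\le\infty$ be the order of $\hbar$. We show that

**(i)** $\rho_{m,d}$ is surjective if and only if $d\le m$ and $d<e$;

**(ii)** $\rho_{m,d}$ is injective if and only if $m\le d$ and $m<e$.

Thus, when $\hbar$ is not a torsion point, the $d$-th graded piece of $\mathbf B$ is isomorphic to the twisted elliptic cohomology of the $d$-th Steinberg variety. At torsion points we determine the locus in $U^{(d)}$ along which surjectivity fails. We do not study divided power forms of $\mathbf B$.

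The closest earlier results are the following. Zhao and Zhong [ZZ] identified the convolution sheaf for complete flags with the elliptic affine Hecke algebra of [GKV2]. Actions of *dynamical* elliptic quantum groups on elliptic cohomology were constructed in [AO], [FRV], [K], [YZ], and irreducible representations were classified in [GTL]. For Belavin's $R$-matrix, Cherednik [C1], [C2] constructed families of finite-dimensional representations. Etingof and Schiffmann [ES] compared the two kinds of representations for $c=1$ and a real irrational parameter. To our knowledge, neither the image nor the kernel of the maps $\rho_{m,d}$ has been determined before.

Several of our tools are borrowed. The description of the $R$-matrix as a map of stable bundles is due to Polishchuk [P]. Section 2 adapts the usual description of affine Schur algebras. The filtration of Section 3 replaces, for arbitrary $c$, the vertex-IRF transformation used in [ES]. Symmetrization with respect to an $R$-matrix and iterated residues are standard for the matrix shuffle algebras of Neguţ [N]. The first residue in (4.3) is the one used in the quantum inverse problem [MT], and (4.2) is modelled on Higman's criterion [H].

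## 1. Quantum elliptic algebras.

**(1.1) Notation.** Let $E=\mathbf C/(\mathbf Z+\mathbf Z\tau)$, and let $\theta$ be the odd theta function with $\theta'(0)=1$. Fix coprime integers $n\ge1$ and $c$, and a stable bundle $V$ of type $(n,c)$, that is, of rank $n$ and degree $c$. Put $\mathcal G=\mathcal End\,V$.

By [A], a stable bundle of given type is determined by its determinant, and $\mathcal G$ is the direct sum of the $n^2$ line bundles of order dividing $n$. As in [GKV1, (5.9)], we view sections of $\mathcal G$ as $\mathrm{Mat}_n$-valued functions on $\mathbf C$ on which the two periods act by conjugation with the two Heisenberg matrices.

Fix $\eta\in\mathbf C$ such that $\hbar=n\eta$ is non-zero in $E$. Let $e\in\{2,3,\dots,\infty\}$ be the order of $\hbar$ in $E$. A *coset* will always mean a subset $y+\mathbf Z\hbar$ of $E$. Let $\mathcal L$ be the line bundle with multipliers $1$ and $\exp(-2\pi i\eta)$, and put
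$$N=\mathcal L^n,\qquad \mathcal G(m)=\mathcal G\otimes\mathcal L^{-m},\qquad \varphi(z)=\frac{\theta(z+\hbar)}{\theta(z)\theta(\hbar)}.$$
Then $\varphi$ is a rational section of $N$. The bundle $\mathcal G(m)$ has no cohomology if $m\hbar\ne0$ in $E$, and has $h^0=1$ otherwise.

**(1.2) The $R$-matrix.** Let $\Pi\in\mathrm{Mat}_n\otimes\mathrm{Mat}_n$ be the flip. There is a unique rational section $R(z)$ of $\mathcal G(-1)\otimes\mathrm{Mat}_n$ whose only pole is a simple one at $0$, with residue $\Pi$. By uniqueness it is invariant under the diagonal action of the Heisenberg group. Hence $R(x-y)$ is a rational section of $\mathcal G(-1)\boxtimes\mathcal G(1)$. It is the only such section which is regular off the diagonal and has a simple pole with residue $\Pi$ along it.

This is Belavin's $R$-matrix [B], [P]. For $n=1$ it equals $\varphi$. We write $R_{ij}$ for $R(x_i-x_j)$ acting in the tensor factors $i,j$. The following identities are well known. We include the proof for our normalization.

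**(1.3) Proposition.** *We have*
$$R_{12}R_{21}=\varphi(x_1-x_2)\varphi(x_2-x_1)=\wp(\hbar)-\wp(x_1-x_2),\tag{1.3.1}$$
$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.\tag{1.3.2}$$

*Proof.* Put $z=x_1-x_2$. The product $R_{12}R_{21}$ is a section of $\mathcal G\boxtimes\mathcal G$ with polar part $-z^{-2}$. Since $V$ is simple, it equals $C-\wp(z)$ for a scalar $C$. For $n=1$, the equality $C=\wp(\hbar)$ is the classical formula of Weierstrass. For $n>1$, Lemma 3.3(a), whose proof does not use the present proposition, restricts $R$ to an $R$-matrix of smaller rank with the same $\hbar$. So (1.3.1) follows by induction.

The two sides of (1.3.2) have the same residues along $x_1=x_2$ and $x_2=x_3$. By (1.3.1) they also have the same residue along $x_1=x_3$. Their difference is therefore a regular section of $\mathcal G(-2)$ in the variable $x_1$. It vanishes if $2\hbar\neq0$, and by continuity it vanishes in general. ∎

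**(1.4) The sheaves $\mathcal S_d$.** Let $\varpi_i$ exchange the variables $x_i,x_{i+1}$ together with the corresponding tensor factors. By (1.3), the formula
$$s_i*\Phi=R_{i,i+1}\,(\varpi_i\Phi\varpi_i)\,R_{i,i+1}^{-1}$$
defines an action of the symmetric group $S_d$ on rational sections of $\mathcal G(m)^{\boxtimes d}$. Let $\mathcal S_d(m)$ be the coherent sheaf on $E^{(d)}$ formed by the *regular* invariant sections. Then $\mathcal S_d=\mathcal S_d(0)$ is a sheaf of algebras. A local trivialization of $\mathcal L$ identifies all the $\mathcal S_d(m)$ with $\mathcal S_d$.

Introduce an auxiliary tensor factor, labelled $0$, and put
$$L(u)=R_{01}(u-x_1)R_{02}(u-x_2)\cdots R_{0d}(u-x_d).\tag{1.4.1}$$
By (1.3.2), the entries of this $n\times n$ matrix are sections of $\mathcal S_d(1)$ away from the divisors $x_j=u$.

**(1.5) The algebra $\mathbf B$.** Let $P$ be a non-empty proper subset of $E$ such that $P+\hbar=P$. Put $U=E\setminus P$. A section over $U^{d}$ or $U^{(d)}$ will mean a rational section with poles only along finitely many divisors $x_j=p$, with $p\in P$. Choose a lift to $\mathbf C$ of each $p\in P$, and denote it by the same letter.

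The *quantum elliptic algebra* $\mathbf B$ is generated by the entries of $n\times n$ matrices $\ell_{p,k}$, for $p\in P$ and $k\ge0$, all of degree one. In terms of the series $L^p(u)=\sum_k\ell_{p,k}(u-p)^k$, the relations are
$$\theta(u-v)R_{12}(u-v)\,L^p_1(u)L^q_2(v)=L^q_2(v)L^p_1(u)\,\theta(u-v)R_{12}(u-v),\qquad p,q\in P.$$
By (1.3.2), sending $L^p(u)$ to the Taylor series of (1.4.1) at $p$ defines a homomorphism of graded algebras
$$\rho_d:\mathbf B\to\bigoplus_m\Gamma(U^{(d)},\mathcal S_d(m)).$$
We denote its component of degree $m$ by $\rho_{m,d}$.

By (1.3.1), $R(z)^{-1}$ has poles only at $z=\pm\hbar$. So the matrices $L(p)$ are invertible over $U^{(d)}$. Hence $\rho_d$ extends to the $\mathbf Z$-graded algebra $\widehat{\mathbf B}$ obtained by adjoining to $\mathbf B$ the entries of the matrices $\ell_{p,0}^{-1}$.

Let $\Xi_d$ be the $U(d)\times S^1$-equivariant convolution sheaf of the Steinberg variety of $n$-step flags in $\mathbf C^d$, specialized at $\hbar$. Its definition is recalled in (2.1).

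**(1.6) Theorem.** *For every $\hbar\ne0$, the sheaves of algebras $\mathcal S_d$ and $\Xi_d$ are isomorphic Zariski locally on $E^{(d)}$. Globally, $\mathcal S_d=\mathcal End_{\Xi_d}(\mathcal P)$ for a locally free right $\Xi_d$-module $\mathcal P$ of rank one.*

**(1.7) Theorem.** *Let $m,d\ge1$.*

*(a) The map $\rho_{m,d}$ is surjective if and only if $d\le m$ and $d<e$.*

*(b) The map $\rho_{m,d}$ is injective if and only if $m\le d$ and $m<e$.*

*(c) Let $m\geq d$ and $D\in U^{(d)}$. The image of $\rho_{m,d}$ is dense in the completed stalk at $D$ if and only if the support of $D$ contains no coset.*

**(1.8) Corollary.** *(a) The algebra homomorphism $\rho_d:\widehat{\mathbf B}_0\to\Gamma(U^{(d)},\mathcal S_d)$ is surjective if and only if $d<e$.*

*(b) If $d<e$, the ideal $\mathrm{Ker}\,\rho_d\subset\mathbf B$ is generated by its component of degree $d+1$.*

*(c) If $e=\infty$, then $\mathbf B_d\simeq\Gamma(U^{(d)},\mathcal S_d(d))$ for all $d$, and $\bigcap_d\mathrm{Ker}\,\rho_d=0$ in $\mathbf B$.*

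Theorem 1.6 is proved in (3.5), Theorem 1.7 in (4.4) and (5.4), and the corollary in (5.5).

**(1.9) Remarks.**

**(1.9.1)** As $\eta\to0$ we have $\hbar R=1+\hbar r+\cdots$, where the traceless part of $r$ is the classical elliptic $r$-matrix. The sheaf $\mathcal S_d$ becomes $(\mathcal G^{\boxtimes d})^{S_d}$, and the first order term of $\hbar^dL(u)$ is the diagonal current $\sum_j r_{0j}$. So (1.8)(a) is the quantum form of [GKV1, Theorem 5.13]. We read the invariance in that theorem as automorphy in each of the $d$ variables separately.

**(1.9.2)** Suppose $\{x_1,\dots,x_d\}\subset U$ contains no coset. By (1.6) and (1.7)(c), the subspaces of $(\mathbf C^n)^{\otimes d}$ preserved by the entries of (1.4.1), for all $u$, are exactly the submodules over the stalk of the convolution sheaf.

## 2. Elliptic cohomology of the Steinberg variety and Hecke modules.

**(2.1) The convolution sheaf.** We use Grojnowski's equivariant elliptic cohomology with complex coefficients, and the Thom sheaves $\Theta$ of [GKV1, (1.11) and §2]. See [ZZ] for an account which includes the circle action.

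For a composition $\mathbf v$ of $d$, with zero parts allowed, let $F_{\mathbf v}$ be the variety of flags of type $\mathbf v$, and let $S_{\mathbf v}\subset S_d$ be the Young subgroup. Let $Z\subset T^*F_{\mathbf v}\times T^*F_{\mathbf v'}$ be the union of the conormal bundles to the $GL_d$-orbits. The circle dilates the cotangent bundles and acts trivially on the tangent bundles. Let $\Xi_{\mathbf v\mathbf v'}$ be the direct image to $E^{(d)}\times E$ of
$$\Theta^0_Z(T^*F_{\mathbf v}\times T^*F_{\mathbf v'})\otimes\Theta(TF_{\mathbf v})^{-1}\otimes\Theta(T^*F_{\mathbf v'})^{-1}.$$
This is the $S^1$-equivariant version of the microlocal Thom sheaf [GKV1, (2.8.2)]. We define $\Xi_d$ as the restriction to $E^{(d)}\times\{\hbar\}$ of $\bigoplus\Xi_{\mathbf v\mathbf v'}$, the sum being over compositions with $n$ parts.

**(2.2) Local description.** In Sections 2 and 3 we work over a base ring $\mathbf o$, which is $\mathbf C$ or $\mathbf C[[t]]$. In the second case $\eta$ is replaced by $\eta+t$.

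Fix a finite set $\Sigma\subset E$. Let $A$ be the semilocal ring of $E^d_{\mathbf o}$ at $\Sigma^d$, and let $K$ be its field of fractions. Trivialize $\mathcal L$ near $\Sigma$. Then $\varphi(x_i-x_j)$ becomes an element $\gamma_{ij}\in K$. It has a simple pole along $x_i=x_j$ and a simple zero along $x_i-x_j+\hbar=0$. We identify sheaves with their modules of sections over $A$ or $A^{S_d}$.

The torus fixed points of $F_{\mathbf v}$ are labelled by the words $I=(I_1,\dots,I_d)$ in which the letter $a$ occurs $v_a$ times. Let $S_I$ be the stabilizer of $I$. Put $K[\mathbf v]=\bigoplus_IK\varepsilon_I$, with the natural semilinear action of $S_d$. Write $I_{\mathbf v}$ for the weakly increasing word and $\varepsilon_{\mathbf v}$ for its basis vector.

The localization theorem and the decomposition of $Z$ into conormal bundles give the following two facts, as in [GKV1, (2.10) and (4.6)].

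**(2.2.1)** Restrict a class to the fixed point $(I,J)$, and divide by the Euler classes of $T_IF_{\mathbf v}$ and $T^*_JF_{\mathbf v'}$. The resulting matrices $(a_{IJ})$ embed $\Xi_{\mathbf v\mathbf v'}$ into the space of $S_d$-equivariant $K$-linear maps $K[\mathbf v']\to K[\mathbf v]$. Convolution becomes composition.

**(2.2.2)** The $GL_d$-orbits $O\subset F_{\mathbf v}\times F_{\mathbf v'}$ correspond to the $S_d$-orbits of pairs $(I,J)$. The filtration of $\Xi_{\mathbf v\mathbf v'}$ by supports has one graded piece $A^{S_I\cap S_J}$ for each orbit. An element $g$ of this piece lifts to a class $a$ which vanishes at the fixed points outside $\overline O$ and satisfies
$$a_{IJ}=g\,c_{IJ},\qquad c_{IJ}=\prod_{I_i>I_j,\ J_i\le J_j}\gamma_{ij}.$$

Indeed, the conormal bundle to $O$ retracts onto the quotient of $U(d)$ by a product of unitary groups with Weyl group $S_I\cap S_J$. Its cohomology is even, so the long exact sequences break into short ones.

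To compute $c_{IJ}$, note that $T_IF_{\mathbf v}$ has the weights $x_i-x_j$ with $I_i>I_j$. We choose the sign of the circle action so that the corresponding cotangent weights are $-(x_i-x_j+\hbar)$. The tangent weights of $O$ come from the pairs with $I_i>I_j$ *or* $J_i>J_j$. The conormal weights come from the pairs with $I_i>I_j$ *and* $J_i>J_j$. The Thom class of the conormal bundle restricts to the Euler class of its normal space. Dividing as in (2.2.1) leaves $c_{IJ}$, up to a unit.

**(2.3) Hecke modules.** Let $H\subset K\rtimes S_d$ be the subring generated by $A$ and the elements $T_i=\gamma_{i,i+1}(s_i-1)$. It is a localization of the elliptic affine Hecke algebra of [GKV2].

A *Hecke module* is a free $A$-module $X$ of finite rank, with a semilinear action of $S_d$ on $X\otimes K$, such that $HX\subset X$. A vector is $S_{\mathbf v}$-invariant if and only if it is killed by the $T_i$ with $s_i\in S_{\mathbf v}$. Put
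$$M_{\mathbf v}=H\varepsilon_{\mathbf v}\subset K[\mathbf v],\qquad \Gamma_{\mathbf v}=\prod\gamma_{ij},\qquad \mathrm{Sym}_{\mathbf v}=\sum_{w\in S_{\mathbf v}}w\circ\Gamma_{\mathbf v},$$
where the product is over the pairs $i>j$ lying in the same block of $\mathbf v$.

**(2.4) Proposition.** *(a) The operator $\mathrm{Sym}_{\mathbf v}$ belongs to $H$.*

*(b) $M_{\mathbf v}$ has an $A$-basis whose elements have the form $c_I\varepsilon_I+(\text{lower terms in the Bruhat order})$, where $c_I=\prod_{i<j,\ I_i>I_j}\gamma_{ij}$. For any Hecke module $X$ we have $\mathrm{Hom}_H(M_{\mathbf v},X)=X^{S_{\mathbf v}}$.*

*(c) $\Xi_{\mathbf v\mathbf v'}=\mathrm{Hom}_H(M_{\mathbf v'},M_{\mathbf v})$.*

*Proof.* Let $\omega=(1,\dots,1)$ and $J_0=(1,2,\dots,d)$. A class $a\in\Xi_{\mathbf v\omega}$ is determined by the vector $a\varepsilon_{J_0}$. For $b\in\Xi_{\omega\omega}$ we have
$$ab\,\varepsilon_{J_0}=\hat b\,(a\varepsilon_{J_0}),\qquad\text{where}\quad \hat b=\sum_wb_{wJ_0,J_0}\,w .$$
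The elements $\hat b$ form a subring $H'$ of $K\rtimes S_d$ which contains $A$.

Let $a\in\Xi_{\mathbf v\omega}$ and $a'\in\Xi_{\omega\mathbf v}$ be the classes of the closed orbits, with $g=1$. By (2.2.2), $a\varepsilon_{J_0}=\varepsilon_{\mathbf v}$ and $\widehat{a'a}=\mathrm{Sym}_{\mathbf v}$. If $S_{\mathbf v}=\{1,s_i\}$, then $\mathrm{Sym}_{\mathbf v}-T_i=\gamma_{i,i+1}+\gamma_{i+1,i}$, which lies in $A$. Thus $H\subset H'$.

Let $T_w$ be the product of the $T_i$ along a reduced expression of $w$. If $w$ is shortest in $wS_{\mathbf v}$ and $I=wI_{\mathbf v}$, then $T_w\varepsilon_{\mathbf v}$ has leading term $c_I\varepsilon_I$. Also $c_I=c_{IJ_0}$. So by (2.2.2) these vectors form an $A$-basis of $\Xi_{\mathbf v\omega}\varepsilon_{J_0}$, which therefore equals $M_{\mathbf v}$. For $\mathbf v=\omega$ this gives $H'=H$, hence (a).

An invariant vector $f\in X^{S_{\mathbf v}}$ defines an equivariant map $K[\mathbf v]\to X\otimes K$ with $\varepsilon_{\mathbf v}\mapsto f$. This map takes $H\varepsilon_{\mathbf v}$ into $X$, which completes (b).

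Convolution shows that $\Xi_{\mathbf v\mathbf v'}$ maps $M_{\mathbf v'}$ into $M_{\mathbf v}$. Conversely, let $a$ be an equivariant matrix with this property, and let $O$ be a maximal orbit on which it is non-zero. Put $J=I_{\mathbf v'}$. Choose $(I,J)\in O$ with $I$ weakly decreasing on each block of $\mathbf v'$. Then $I$ is maximal in the support of $a\varepsilon_J\in M_{\mathbf v}$, so $a_{IJ}\in Ac_I$ by (b).

For this choice of $I$ we have $c_I=c_{IJ}$. Both $a_{IJ}$ and $c_{IJ}$ are invariant under $S_I\cap S_J$. By (2.2.2) we may subtract from $a$ a class supported on $\overline O$ so that it vanishes on $O$. Induction on orbits proves (c). ∎

**(2.5) Lemma.** *If $\mathbf o=\mathbf C$ and $\Sigma$ contains no coset, then $1\in\mathrm{Sym}_{\mathbf v}(A)$. If $\mathbf o=\mathbf C[[t]]$, then $t^k\in\mathrm{Sym}_{\mathbf v}(A)$ for some $k$.*

*Proof.* The set $\mathrm{Sym}_{\mathbf v}(A)$ is an ideal of $A^{S_{\mathbf v}}$. Let $x$ be a geometric point whose set of coordinates contains no coset. After permuting inside the blocks, we may assume that $x_i+\hbar\ne x_j$ whenever $i>j$ lie in the same block. Then $\Gamma_{\mathbf v}^{-1}$ is regular at $x$.

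In the completion along the orbit $S_{\mathbf v}x$, take $g=\Gamma_{\mathbf v}^{-1}$ at $x$ and $g=0$ at the other points. Then $\mathrm{Sym}_{\mathbf v}(g)$ is the order of the stabilizer of $x$ in $S_{\mathbf v}$. So the ideal does not vanish at $x$.

In the first case this applies to all closed points. In the second it applies to all points with $t\neq0$, since $\hbar+nt$ has infinite order over $\mathbf C((t))$. ∎

**(2.6) Lemma.** *Let $\mathbf o=\mathbf C[[t]]$. An exact sequence of Hecke modules $0\to X'\to X\to M_{\mathbf v}\to0$ splits whenever $X'$ is a direct sum of modules $M_{\mathbf v'}$.*

*Proof.* We must lift $\varepsilon_{\mathbf v}$ to $X^{S_{\mathbf v}}$. Choose any lift $f_0$, and choose $g\in A$ with $\mathrm{Sym}_{\mathbf v}(g)=t^k$. By (2.4)(a), the vector $f=\mathrm{Sym}_{\mathbf v}(gf_0)$ is an invariant lift of $t^k\varepsilon_{\mathbf v}$.

If $k>0$, the reduction of $f$ modulo $t$ is an invariant vector of $X'/tX'$. By (2.4)(b),(c), the invariants of $M_{\mathbf v'}$ are given by $\Xi_{\mathbf v'\mathbf v}$ over both base rings. So this vector lifts to an invariant $f'\in X'$. Then $(f-f')/t$ is an invariant lift of $t^{k-1}\varepsilon_{\mathbf v}$. Repeat until $k=0$. ∎

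## 3. Hecke modules attached to stable bundles.

**(3.1) Chains.** A *chain* of type $(n,c)$ is a sequence $V_1,\dots,V_d$ of stable bundles of that type with $\det V_{k+1}\simeq\det V_k\otimes N^{-1}$. Equivalently, $V_k\simeq V\otimes\mathcal L^{-k}$ for some $V$. By (1.2), $R$ is the unique map
$$V_{k+1}\boxtimes V_k\to V_k\boxtimes V_{k+1}$$
which is regular off the diagonal and has a simple pole with residue the flip along it.

By (1.3), the operators $s_i=\varphi(x_i-x_{i+1})^{-1}R_{i,i+1}\varpi_i$ define an action of $S_d$ on the rational sections of
$$\mathbf V_d=\boxtimes_{k=1}^d\,(V_k\otimes N^k).$$
Over $A$ we drop the factors $N^k$, which have been trivialized. The operator $T_i=R_{i,i+1}\varpi_i-\gamma_{i,i+1}$ preserves regular sections, since the residues of its two terms cancel. So $\mathbf V_d$ is a Hecke module. Conjugation by $w\in S_d$ is the action $w*$ of (1.4). Hence
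$$\mathcal S_d=\mathrm{End}_H(\mathbf V_d).\tag{3.1.1}$$

**(3.1.2) Proposition.** *There is an isomorphism of Hecke modules $\mathbf V_d\simeq\bigoplus_{\mathbf v}M_{\mathbf v}$, where $\mathbf v$ runs over the compositions of $d$ with $n$ parts.*

We prove this in (3.4) by induction on $n$.

**(3.2) Farey neighbours.** Let $n\ge2$. Write $(n,c)=(n',c')+(n'',c'')$ with $0<n'<n$ and $n'c-nc'=1$. Let $W,V,Q$ be any stable bundles of types $(n',c')$, $(n,c)$, $(n'',c'')$.

By Riemann–Roch and stability, $\mathrm{Hom}(W,V)$ and $\mathrm{Hom}(V,Q)$ are one-dimensional, and the corresponding $\mathrm{Ext}^1$ groups vanish. No fraction with denominator less than $n$ lies strictly between $c'/n'$ and $c''/n''$. It follows, by comparing slopes, that a non-zero map $W\to V$ is the inclusion of a subbundle with stable quotient. These facts extend to $\mathbf o=\mathbf C[[t]]$ by base change. Over this ring too a stable bundle is determined by its determinant, because the determinant identifies the fine moduli space with a component of $\mathrm{Pic}\,E$.

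Fix a chain $(V_k)$ and a line bundle $N_0$ of degree $c'$. Let $W_{k,l}\subset V_k$ be the stable subbundle of type $(n',c')$ with determinant $N_0\otimes N^{-l}$. Put $Q_{k,l}=V_k/W_{k,l}$. Comparing determinants, we find
$$W_{k+1,l}\simeq W_{k,l},\qquad Q_{k+1,l+1}\simeq Q_{k,l}.$$
Moreover, $(W_{k,l},W_{k+1,l+1},\dots)$ and $(Q_{k,l},Q_{k+1,l},\dots)$ are chains for the same $N$.

**(3.3) Lemma.** *Consider the operator $T=R\varpi-\gamma$ on $V_k\boxtimes V_{k+1}$.*

*(a) It preserves $W_{k,l}\boxtimes W_{k+1,l+1}$, and restricts to the operator $T$ of this chain.*

*(b) It preserves the subbundle $G+G'$, where $G=W_{k,l}\boxtimes V_{k+1}$ and $G'=V_k\boxtimes W_{k+1,l}$. On the quotient $Q_{k,l}\boxtimes Q_{k+1,l}$ it induces the operator $T$ of that chain.*

*(c) The subbundle $G+G'$ is generated by $G$ and $TG$.*

*Proof.* By restriction and projection, $R$ induces maps
$$\alpha_l:V_{k+1}\boxtimes W_{k,l}\to Q_{k,l}\boxtimes V_{k+1},\qquad \beta_l:W_{k+1,l}\boxtimes V_k\to V_k\boxtimes Q_{k+1,l}.$$
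Their residues along the diagonal vanish, so they are regular. By the Künneth formula and (3.2), there are scalars $\kappa_l,\kappa'_l$ such that
$$\alpha_l=\kappa_l\,(V_{k+1}\to Q_{k+1,l+1}\simeq Q_{k,l})\boxtimes(W_{k,l}\simeq W_{k+1,l}\subset V_{k+1}),$$
$$\beta_l=\kappa'_l\,(W_{k+1,l}\simeq W_{k,l}\subset V_k)\boxtimes(V_k\to Q_{k,l-1}\simeq Q_{k+1,l}).$$

Both $\alpha_l$ and $\beta_{l+1}$ kill $W_{k+1,l+1}\boxtimes W_{k,l}$. This gives the invariance in (a). The form of the images of $\alpha_l$ and $\beta_l$ gives the invariance in (b). The maps which $R$ induces on the subbundle and on the quotient have residue the flip. By uniqueness, they are the $R$-matrices of the respective chains.

For (c) it is enough to show that $\kappa_l$ is a unit, so we may take $\mathbf o=\mathbf C$. Suppose $\alpha_l=0$. Fix $y\in E$, a vector $w$ in the fibre of $W_{k,l}$ at $y$, and a covector $\zeta$ on the fibre of $V_{k+1}$ at $y$. Then
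$$v\mapsto(1\otimes\zeta)R(x-y)(v\otimes w)$$
is a rational map $V_{k+1}\to W_{k,l}$. Its only pole is a simple one at $y$, with residue $v\mapsto\zeta(v)w$.

Compose it with the embedding $f:W_{k,l}\to V_{k+1}$ and take the trace. We get an elliptic function with at most one simple pole, so its residue $\zeta(fw)$ is zero. This cannot hold for all $\zeta$ and $w$. ∎

**(3.4) Proof of Proposition 3.1.2.** We take $\mathbf o=\mathbf C[[t]]$. The other case follows by reduction modulo $t$.

If $n=1$, then $R=\varphi$, and $\mathbf V_d=V^{\boxtimes d}$ with the ordinary permutation action. This is $M_{(d)}=A$.

Let $n\ge2$. For a subset $\mathbf k=\{k_1<\dots<k_p\}$ of $\{1,\dots,d\}$, let $G_{\mathbf k}\subset\mathbf V_d$ be the product which has $W_{k_s,s-1}$ in the position $k_s$, and $V_k$ in every other position $k$. Put $F^p=\sum_{|\mathbf k|=p}G_{\mathbf k}$. Then
$$\mathbf V_d=F^0\supset F^1\supset\dots\supset F^{d+1}=0.$$
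By (3.3)(a),(b), each $F^p$ is stable under $H$. By (3.3)(c), it is generated over $H$ by $G_{\{1,\dots,p\}}$.

We claim that $F^p/F^{p+1}$ is free over $A$, of rank $r_p=\binom dp(n')^p(n'')^{d-p}$. Let $k\notin\mathbf k$, and let $l$ be the number of elements of $\mathbf k$ less than $k$. Replace the factor $V_k$ of $G_{\mathbf k}$ by $W_{k,l}$. If $l=p$, the result lies in $F^{p+1}$. If $l<p$, it lies in $G_{\mathbf k'}$, where $\mathbf k'$ is obtained from $\mathbf k$ by replacing $k_{l+1}$ with the smaller number $k$.

Hence, modulo $F^{p+1}$ and the $G_{\mathbf k'}$ with smaller sum of indices, $G_{\mathbf k}$ is generated by $(n')^p(n'')^{d-p}$ elements. So $F^p/F^{p+1}$ is generated by $r_p$ elements. Since $\sum_p r_p=n^d$ is the rank of $\mathbf V_d$, the lifts of all these generators form a basis of $\mathbf V_d$. This proves the claim.

Let $\mathbf W_p$ and $\mathbf Q_{d-p}$ be the Hecke modules of the chains $(W_{1,0},\dots,W_{p,p-1})$ and $(Q_{p+1,p},\dots,Q_{d,p})$. The map $G_{\{1,\dots,p\}}\to F^p/F^{p+1}$ factors through $\mathbf W_p\boxtimes\mathbf Q_{d-p}$. By (3.3) it is equivariant for $S_p\times S_{d-p}$.

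Apply the induction hypothesis to both factors, and take products of the invariant generators. For each $\mathbf v$ with $v_1+\dots+v_{n'}=p$ we get an $S_{\mathbf v}$-invariant vector in $F^p/F^{p+1}$. These vectors generate it over $H$. By (2.4)(b) they define a surjection
$$\bigoplus_{v_1+\dots+v_{n'}=p}M_{\mathbf v}\to F^p/F^{p+1}.$$
Both sides are free of rank $r_p$, so this is an isomorphism. By Lemma 2.6 and descending induction on $p$, the filtration splits. ∎

**(3.5) Proof of Theorem 1.6.** By (3.1.1), (3.1.2) and (2.4)(c), the stalks of $\mathcal S_d$ and $\Xi_d$ at any point are isomorphic algebras. Since both sheaves are coherent, the isomorphism extends to a neighbourhood.

The ring $H$ does not depend on the trivialization of $\mathcal L$. So, as $\Sigma$ varies, the modules $\bigoplus M_{\mathbf v}$ glue to a bundle $\mathcal M$ on $E^d$, and $\mathcal End_H(\mathcal M)=\Xi_d$. Take $\mathcal P=\mathcal Hom_H(\mathcal M,\mathbf V_d)$. ∎

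## 4. Iterated residues and surjectivity.

**(4.1) The transfer.** From now on $\mathbf o=\mathbf C$. Put
$$\Omega=(R_{12}\cdots R_{1d})(R_{23}\cdots R_{2d})\cdots R_{d-1,d},\qquad \mathcal X_d=\boxtimes_{k=1}^d\,\mathcal G(2d+1-2k).$$
If $X$ is a section of $\mathcal X_d$, then $\Omega X$ is a rational section of $\mathcal G(d)^{\boxtimes d}$. Define
$$\mathrm{Tr}\,X=\sum_{w\in S_d}w*(\Omega X).$$
For $\Phi\in\mathcal S_d$ we have $\mathrm{Tr}(X\Phi)=\mathrm{Tr}(X)\Phi$. In particular $\mathrm{Tr}$ is $\mathcal O_{E^{(d)}}$-linear.

**(4.2) Lemma.** *Suppose the support of $D\in E^{(d)}$ contains no coset. Then every germ of $\mathcal S_d(d)$ at $D$ equals $\mathrm{Tr}\,X$ for some $X$ regular over $D$.*

*Proof.* Let $\Sigma$ be the support of $D$. By right $\mathcal S_d$-linearity, it suffices to find $X$ with $\mathrm{Tr}\,X=1$.

Let $w_0\in S_d$ be the longest element, $\varpi_0$ the corresponding product of the $\varpi_i$, and $\Gamma=\prod_{i<j}\gamma_{ij}$. Multiplying the operators $R_{i,i+1}\varpi_i=\gamma_{i,i+1}s_i$ along a reduced expression of $w_0$ gives $\Omega\varpi_0=\Gamma w_0$ on $\mathbf V_d$. Hence
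$$\mathrm{Tr}\,X=\sum_w w\,(\Gamma w_0Y)\,w^{-1},\qquad Y=\varpi_0X.$$
As $X$ varies, $Y$ runs over all $w_0$-semilinear endomorphisms of the $A$-module $\mathbf V_d$. The right-hand side makes sense for any Hecke module. So, by (3.1.2), we may replace $\mathbf V_d$ by $M_{\mathbf v}$.

Let $I=w_0I_{\mathbf v}$ be the maximal word. For any word $J$, let $p_J$ be the coordinate projector onto $K\varepsilon_J$. By (2.5) there is $g\in A$ with $\mathrm{Sym}_{\mathbf v}(g)=1$. Put $Y=g\,w_0\,c_I^{-1}p_I$. By (2.4)(b), this operator maps $M_{\mathbf v}$ into $A\varepsilon_{\mathbf v}$. Since $\Gamma=c_I\,w_0(\Gamma_{\mathbf v})$, we have
$$\Gamma w_0Y=w_0\,(g\,\Gamma_{\mathbf v}\,p_{I_{\mathbf v}})\,w_0^{-1}.$$
The conjugates of $g\Gamma_{\mathbf v}p_{I_{\mathbf v}}$ under $S_{\mathbf v}$ add up to $p_{I_{\mathbf v}}$. So its conjugates under $S_d$ add up to $\sum_Jp_J=1$. ∎

The next statement needs no assumption on the order of $\hbar$.

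**(4.3) Proposition.** *For every $X\in\Gamma(U^d,\mathcal X_d)$ we have $\mathrm{Tr}\,X\in\rho_d(\mathbf B_d)$.*

*Proof.* We may assume that $X=X^1\otimes\dots\otimes X^d$, and that $x$ is generic. Introduce auxiliary tensor factors $\bar1,\dots,\bar d$, with variables $u_1,\dots,u_d$. Put $C_k=R_{\overline{k+1}\,\bar k}\cdots R_{\bar d\,\bar k}$ and
$$\mathcal I_1=\mathcal I(X)=\mathrm{tr}\Bigl(X(u)\,(C_1\cdots C_{d-1})^{-1}L_{\bar1}(u_1)\cdots L_{\bar d}(u_d)\Bigr).$$
Here $X(u)$ acts in the auxiliary factors, and the trace is taken over them.

In the variable $u_k$, the three parts of this product are twisted by the powers $2k-2d-1$, $d+1-2k$ and $d$ of $\mathcal L$. These add up to zero, so $\mathcal I_1$ is an elliptic function of each $u_k$. Define
$$\mathcal I_{k+1}=\sum_{j=1}^d\mathrm{Res}_{u_k=x_j}\,\mathcal I_k .$$
We compute $\mathcal I_{d+1}$ in two ways.

**(4.3.1)** Let $L'$ be the operator (1.4.1) for the factors $2,\dots,d$ alone. We have
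$$\mathrm{Res}_{u_1=x_1}L_{\bar1}(u_1)=R_{12}\cdots R_{1d}\,\Pi_{\bar11}.$$
At $u_1=x_1$ we also have $\Pi_{\bar11}L_{\bar k}=R_{\bar k\bar1}L'_{\bar k}\Pi_{\bar11}$ for $k\ge2$. Hence the residue of $L_{\bar1}\cdots L_{\bar d}$ is
$$R_{12}\cdots R_{1d}\;C_1\,L'_{\bar2}\cdots L'_{\bar d}\;\Pi_{\bar11}.$$
The factor $C_1$ cancels against $C_1^{-1}$. Taking the trace over the factor $\bar 1$, we get
$$\mathrm{Res}_{u_1=x_1}\mathcal I(X)=R_{12}\cdots R_{1d}\cdot\bigl(X^1(x_1)\otimes\mathcal I(X')\bigr).$$
Here $X'=X^2\otimes\dots\otimes X^d$ is a section of $\mathcal X_{d-1}$, and $\mathcal I(X')$ does not involve $x_1$.

Since $\mathcal I(X)$ is invariant under $*$, the residue at $u_1=x_j$ is obtained from this one by applying any $w$ with $w(1)=j$. The product $R_{12}\cdots R_{1d}$ is invariant under the permutations of $2,\dots,d$. Induction on $d$ now gives two conclusions. First, $\mathcal I_{d+1}=\mathrm{Tr}\,X$. Second, as a function of $u_k$, $\mathcal I_k$ has poles only at the $x_j$, at finitely many points of $P$, and at the points $u_l\pm\hbar$ with $l>k$.

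**(4.3.2)** By the residue theorem, $-\mathcal I_{k+1}$ is therefore the sum of the residues of $\mathcal I_k$ in $u_k$ at points of $P$ and at the points $u_l\pm\hbar$, $l>k$.

We claim that $\mathcal I_k$ is a finite sum of terms $g\cdot\Phi_1\cdots\Phi_d$ of the following kind. The coefficient $g$ is a scalar meromorphic function of $u_k,\dots,u_d$, independent of $x$. Each $\Phi_i$ is a matrix entry of $L$ or of one of its derivatives, evaluated either at a point over $P$ or at a point of $u_l+\mathbf Z\hbar$ with $l\ge k$.

The claim is clear for $k=1$. Because $P+\mathbf Z\hbar=P$, the $\Phi_i$ are holomorphic in $u_k$ at all the points where the residues are now taken. So each residue of such a term is a sum of terms of the same kind, and the claim follows by induction.

For $k=d+1$ the coefficients are constants and all arguments lie over $P$. By the automorphy of $L(u)$ we may move the arguments to the chosen lifts. Thus $\mathcal I_{d+1}\in\rho_d(\mathbf B_d)$. ∎

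**(4.4) Proof of the "if" parts of Theorem 1.7(a),(c).** First let $m=d$. If $d<e$, no divisor of degree $d$ contains a coset. So Lemma 4.2 applies at every point of the affine variety $(E\setminus P_0)^{(d)}$, for any finite non-empty $P_0\subset P$. Every section of $\mathcal S_d(d)$ over it is thus a transfer, and lies in the image of $\rho_{d,d}$ by (4.3).

For arbitrary $e$, let $D\in U^{(d)}$ contain no coset. By (4.2) and (4.3), the image contains an $\mathcal O(U^{(d)})$-submodule which generates the stalk at $D$. Such a submodule is dense in the completed stalk.

Now let $m>d$, and put $\Lambda=L(p)$ for some $p\in P$. Any section $\Phi$ of $\mathcal S_d(m)$ can be written as
$$\Phi=\sum_a(\Lambda^{m-d})_{1a}\cdot\bigl((\Lambda^{d-m})_{a1}\Phi\bigr).\tag{4.4.1}$$
The first factors lie in $\rho_d(\mathbf B_{m-d})$, and the second are sections of $\mathcal S_d(d)$. This reduces both statements to the case $m=d$. ∎

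## 5. Duality and torsion points.

**(5.1) The pairing.** Choose a coset $P'$ disjoint from $P$. Let $R^-$, $\mathbf B^-$, $\rho^-$ be the objects attached to $-\eta$ and $P'$. By uniqueness, $R^-_{12}=-R_{21}$. By (1.3.1), this is a scalar multiple of $R_{12}^{-1}$.

A linear form on $\mathbf B^-_d$ is determined by its values on the products $L^{p_1}_1(x_1)\cdots L^{p_d}_d(x_d)$. These values form a family $\Phi$ of $\mathrm{Mat}_n^{\otimes d}$-valued power series, indexed by $(P')^d$. The defining relations say precisely that
$$\Phi\,R_{i,i+1}=R_{i,i+1}\,\varpi_i\Phi\varpi_i\qquad\text{for all } i.$$
These are the equations defining $\mathcal S_d(m)$, with $\mathcal L$ trivialized by the chosen lifts. Completion is exact, so for every $m$ we obtain
$$(\mathbf B_d^-)^*=\prod_{D\in (P')^{(d)}}\widehat{\mathcal S_d(m)}_D.\tag{5.1.1}$$
The same holds with $(\eta,P)$ and $(-\eta,P')$ interchanged.

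**(5.2) Lemma.** *The image of $\rho_{m,d}$ is dense in the product (5.1.1) if and only if $\rho^-_{d,m}$ is injective.*

*Proof.* Consider
$$\mathbf R(u,x)=L_{\bar1}(u_1)\cdots L_{\bar m}(u_m)=\prod_{j=1}^d\bigl(R_{\bar1j}\cdots R_{\bar mj}\bigr).\tag{5.2.1}$$
The $j$-th factor on the right equals $(-1)^mR^-_{j\bar1}\cdots R^-_{j\bar m}$. Up to sign, this is the operator (1.4.1) for $-\eta$, with the roles of $u$ and $x$ reversed. Taking Taylor coefficients in both sets of variables, we find
$$\langle\rho_d(b),b'\rangle=(-1)^{md}\langle b,\rho_m^-(b')\rangle,\qquad b\in\mathbf B_m,\quad b'\in\mathbf B_d^-.$$
A section whose Taylor series vanish is zero. So the annihilator of the image of $\rho_{m,d}$ is the kernel of $\rho^-_{d,m}$. A subspace of (5.1.1) is dense exactly when its annihilator vanishes. ∎

**(5.3) Lemma.** *Suppose the support of $D\in U^{(d)}$ contains a coset. Let $\mathfrak m$ be the maximal ideal of $D$. Then there is an integer $k$ such that, for every $m$, the map $\mathbf B_m\to\mathcal S_d(m)/\mathfrak m^k\mathcal S_d(m)$ is not surjective.*

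*Proof.* Let $\Sigma=y_0+\mathbf Z\hbar$ be the coset, so that $e\le d$. By (3.1.2), $\mathbf V_e$ has a direct summand $M_{(e,0,\dots,0)}=A$. So near $\Sigma^e$ there are an invariant section $\xi$ of $\mathbf V_e$ and an equivariant linear form $\zeta$ with $\zeta(\xi)=1$. Consider the curve
$$x(y)=(y,\ y+\hbar,\ \dots,\ y+(e-1)\hbar,\ x_{e+1},\dots,x_d),$$
where the last coordinates are fixed so that $x(y_0)$ lies over $D$.

Define $\mathrm{res}(\Phi)=\zeta\Phi\xi|_{x(y)}$, contracting in the first $e$ factors. This map is $\mathcal O_D$-linear, with values in $\mathrm{Mat}_n^{\otimes(d-e)}[[y-y_0]]$. Its values on scalar sections span an infinite-dimensional space, because the image of the curve in $E^{(d)}$ is not a point. So for large $k$ its image modulo $\mathfrak m^k$ has dimension greater than $n^{2(d-e)}$. It therefore suffices to prove
$$\dim\mathrm{res}(\rho_d(\mathbf B_m))\le n^{2(d-e)}.\tag{5.3.1}$$

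Put $F(u,x)=\zeta\,\mathbf R(u;x_1,\dots,x_e)\,\xi$. This function is symmetric in $x_1,\dots,x_e$. In the variables $u$ it is a section of $\mathcal G(-e)^{\boxtimes m}$, with at most simple poles along the divisors $u_a=x_j$.

Its residue along $u_a=x_1$ begins with the factor $\zeta'R_{12}$, where $\zeta'=\zeta L_{\bar1}\cdots L_{\overline{a-1}}$. The other factors are regular when the $x_j$ are distinct and the other $u$'s are generic. Since $\zeta'$ is equivariant, $\zeta'R_{12}$ is $\gamma_{12}$ times a regular linear form. So the residue vanishes when $x_2=x_1+\hbar$. By symmetry, the residue along $u_a=x_j$ vanishes as soon as some $x_i$ equals $x_j+\hbar$.

On our curve this condition holds for every $j\le e$. So $F(u,x(y))$ is a regular section of $\mathcal G(-e)^{\boxtimes m}$. By (1.1) such sections form a line. Hence $F(u,x(y))=f(y)F_0(u)$ with $f$ scalar. By (5.2.1),
$$\mathrm{res}\,\mathbf R(u,x)=f(y)\,F_0(u)\,\mathbf R(u;x_{e+1},\dots,x_d).$$
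Taking matrix entries and Taylor coefficients in $u$, we see that $\mathrm{res}(\rho_d(\mathbf B_m))\subset f(y)\,\mathrm{Mat}_n^{\otimes(d-e)}$. This proves (5.3.1). ∎

**(5.4) End of the proof of Theorem 1.7.** Lemma 5.3 completes the proof of (c).

We prove (b). By Lemma 5.2 with the roles interchanged, $\rho_{m,d}$ is injective if and only if $\rho^-_{d,m}$ has dense image in the product of the completed stalks over $P^{(m)}$.

If $m\le d$ and $m<e$, then $\rho^-_{d,m}$ is surjective by (4.4). Sections over an affine open set have arbitrary finite jets at any finite set of its points. So the image is dense, and $\rho_{m,d}$ is injective.

If $m\ge e$, some point of $P^{(m)}$ contains a coset. By Lemma 5.3 the image is not dense, so $\rho_{m,d}$ is not injective.

Finally let $m>d$. Fix $p\in P$. Let $\mathbf B_m^{\le M}$ be the span of the products of entries of $\ell_{p,k_1},\dots,\ell_{p,k_m}$ with $\sum k_a\le M$. By (5.1), each symmetric polynomial in $u_1-p,\dots,u_m-p$, multiplied by the identity matrix, defines a linear form on $\mathbf B_m$. A non-zero polynomial of degree at most $M$ gives a non-zero form on $\mathbf B_m^{\le M}$. So the dimension of this space grows at least like a constant times $M^m$.

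On the other hand, its image under $\rho_d$ consists of sections whose only poles are along the divisors $x_j=p$, of order at most $M+m$. These lie in a space of dimension $(n^2(M+m))^d$. Since $m>d$, the map $\rho_{m,d}$ has a kernel. This proves (b).

If $\rho_{m,d}$ is surjective, then $\rho^-_{d,m}$ is injective by Lemma 5.2. By (b) this forces $d\le m$ and $d<e$. Together with (4.4), this proves (a). ∎

**(5.5) Proof of Corollary 1.8.** (a) If $d<e$, surjectivity follows from (1.7)(a) and formula (4.4.1) with $m=0$.

Let $d\ge e$. Choose $D\in U^{(d)}$ containing a coset, and take $k$ as in Lemma 5.3. Trivialize $\mathcal L$ near $D$. Let $G_m$ be the image of $\mathbf B_m$ in the finite-dimensional algebra $\bar{\mathcal S}=\mathcal S_d/\mathfrak m^k\mathcal S_d$.

Each invertible matrix $L(p)$ maps the space of columns $G_m^{\oplus n}$ injectively into $G_{m+1}^{\oplus n}$. So $\dim G_m$ is eventually constant. From then on, the entries of $L(p)^{-1}$ map $G_{m+1}$ into $G_m$. Hence any given element of $\widehat{\mathbf B}_0$ preserves $G_m$ for all large $m$.

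If $\widehat{\mathbf B}_0$ mapped onto $\bar{\mathcal S}$, then $G_m$ would be a left ideal for large $m$. It contains the entries of the invertible matrix $L(p)^m$, so it would be all of $\bar{\mathcal S}$. This contradicts Lemma 5.3.

(b) Let $\mathbf J$ be the ideal generated by $\mathrm{Ker}\,\rho_{d+1,d}$, and put $\ell=\ell_{p,0}$. The matrix $\rho_d(\ell)$ is invertible and $\rho_{d,d}$ is surjective. So every column with entries in $\mathbf B_{d+1}$ is congruent modulo $\mathbf J$ to $\ell\beta$, for a column $\beta$ with entries in $\mathbf B_d$. Since $\mathbf B$ is generated in degree one, it follows by induction that every column with entries in $\mathbf B_m$, $m\ge d$, is congruent to some $\ell^{m-d}\beta$.

If the column is killed by $\rho_d$, then so is $\beta$. Since $\rho_{d,d}$ is injective, $\beta=0$. In degrees less than $d$ the kernel vanishes by (1.7)(b). Thus $\mathrm{Ker}\,\rho_d=\mathbf J$.

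(c) This is immediate from (1.7)(a),(b). ∎
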